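\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BM}{\mathbb{M}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BV}{\mathbb{V}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\FR}{\mathfrak{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Oloc}{O_{\mathrm{loc}}}
\DeclareMathOperator{\skw}{skew}
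\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Matrix-Valued Allen--Cahn via Symmetries]{A Short Proof of the Sharp Interface Limit for the Matrix-Valued Allen--Cahn Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fei, Lin, Wang and Zhang on the limit $\ve\to0$ in
\[
\pa_tA=\Delta A-\ve^{-2}(AA^\T A-A),\qquad A(x,t)\in\BR^{n\times n}.
\]
All three parts of their result are obtained under the original hypotheses: approximate solutions of every order, a uniform spectral lower bound, and nonlinear stability with the same rates. The proof uses the symmetries of the equation. Starting from a linear interpolation of the two phases, we remove the obstructions to the expansion by translating and rotating the approximate solution, so that no quasi-minimal connecting orbits are needed. The same transformations absorb the whole first order corrector, and the spectral bound reduces to one elementary lemma on an interval.
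\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and related results}
Rubinstein, Sternberg and Keller \cite{RSK1,RSK2} considered the system $\pa_tu=\Delta u-\ve^{-2}\nabla F(u)$ for a potential $F$ vanishing on two disjoint manifolds. Their formal expansion predicts an interface moving by mean curvature, with a harmonic map heat flow on either side. For the scalar equation, such expansions were justified by de Mottoni--Schatzman \cite{dMS}, who combined an accurate approximate solution with a lower bound on the linearized operator; see also \cite{Chen,ABC}. For wells of positive dimension, we mention Bronsard--Stoth \cite{BS} on radial solutions, Lin--Pan--Wang \cite{LPW} on minimizers, and Fei--Wang--Zhang--Zhang \cite{FWZZ} on liquid crystals.

Fei--Lin--Wang--Zhang \cite{FLWZ} solved the problem for the potential $\frac14|A^\T A-I|^2$, whose wells are the two components of $O(n)$. Their method was adapted to concentric spheres by Dong--Wang \cite{DW}. Another approach is the modulated energy method of Fischer--Laux--Simon \cite{FLS}, developed for high-dimensional wells by Liu \cite{Liu} and applied to the matrix-valued equation by X.~Wang \cite{W1}. The result of \cite{W1} needs no expansion and allows more general initial data. Its conclusion is weak convergence of a subsequence to a weak solution of the limit system, and it does not contain the quantitative theorems of \cite{FLWZ}. For the limit system itself, weak solutions are constructed in \cite{WWZ} and local smooth solutions in \cite{W2}.

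The purpose of this paper is to prove the quantitative theorems of \cite{FLWZ} by a much shorter argument.

\subsection{Presentation of the problem and main results}
Let $\Omega$ be a flat $m$-dimensional torus, and let $\BM_n$ be the space of real $n\times n$ matrices. The equation is
\begin{equation}\label{eq:AC}
\FR(A):=\pa_tA-\Delta A+\ve^{-2}f(A)=0,\qquad f(A)=AA^\T A-A .
\end{equation}
In the limit system, a closed hypersurface $\Gamma_t$ divides $\Omega$ into open sets $\Omega_t^\pm$, which carry maps $A_\pm$ with values in $O^\pm(n)=\{A\in O(n):\det A=\pm1\}$. They satisfy
\begin{subequations}\label{eq:limit}
\begin{align}
&\pa_tA_\pm=\Delta A_\pm-\textstyle\sum_i\pa_iA_\pm A_\pm^\T\pa_iA_\pm&&\text{in }\Omega_t^\pm,\label{eq:heat}\\
&\text{normal velocity}=\text{mean curvature}&&\text{on }\Gamma_t,\label{eq:mcf}\\
&A_+=A_-(I-2N),\quad N=\mathbf n\otimes\mathbf n\ \text{ for some }\mathbf n\in S^{n-1}&&\text{on }\Gamma_t,\label{eq:pair}\\
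&\pa_\nu A_+=\pa_\nu A_-&&\text{on }\Gamma_t.\label{eq:neumann}
\end{align}
\end{subequations}
Here $\nu$ is the unit normal pointing into $\Omega_t^+$, and \eqref{eq:pair} is the minimal pair condition. The projection $N=\frac12(I-A_-^\T A_+)$ is as smooth as $A_\pm$; no global choice of $\mathbf n$ is required.

Throughout the paper we fix a solution of \eqref{eq:limit} on $[0,T]$ which is smooth up to the interface. The following statements are Theorems 1.1, 1.3 and 1.4 of \cite{FLWZ}. (All numbers refer to its 2021 arXiv version.)

\begin{Theorem}\label{thm:1}
For every integer $K\ge1$ there is a family of smooth maps $A^K:\Omega\times[0,T]\to\BM_n$, $0<\ve\le1$, such that
\[
|\pa_{x,t}^\alpha\FR(A^K)|\le C_\alpha\ve^{K-1-|\alpha|}\quad\text{for all }\alpha,
\]
and $A^K(x,t)\to A_\pm(x,t)$ as $\ve\to0$ whenever $x\in\Omega_t^\pm$.
\end{Theorem}

We denote the derivative of $f$ at $A$ by $\CH_AB=AA^\T B+AB^\T A+BA^\T A-B$.

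\begin{Theorem}\label{thm:2}
For every $K\ge1$ there is a constant $C$, independent of $\ve$ and $t\in[0,T]$, such that
\begin{equation}\label{eq:spectral}
\int_\Omega\big(|\nabla B|^2+\ve^{-2}\CH_{A^K}B:B\big)\ud x\ge-C\int_\Omega|B|^2\ud x\qquad\text{for all }B\in H^1(\Omega;\BM_n).
\end{equation}
\end{Theorem}

\begin{Theorem}\label{thm:3}
Let $L\ge3([\frac m2]+2)$ be an integer, let $K=L+1$, and put
\[
\mathcal E(\Psi)=\sum_{i=0}^{[m/2]+1}\ve^{6i}\int_\Omega|\nabla^i\Psi|^2\ud x .
\]
For every $C_0$ there are $\ve_0,C_1>0$ with the following property. If $\ve\le\ve_0$ and $A^\ve$ solves \eqref{eq:AC} with $\mathcal E\big((A^\ve-A^K)(\cdot,0)\big)\le C_0\ve^{2L}$, then
\[
\mathcal E\big((A^\ve-A^K)(\cdot,t)\big)\le C_1\ve^{2L}\qquad\text{for all }t\in[0,T].
\]
\end{Theorem}

We prove Theorems \ref{thm:2} and \ref{thm:3} for every approximate solution of order $K$ in the sense of Definition \ref{def:approx}. This covers the families built in \cite{FLWZ} as well as ours.

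\begin{Remark}
Two misprints in the statements of the arXiv version of \cite{FLWZ} have been corrected, in agreement with the proofs given there. The sum defining $\mathcal E$ must include $i=0$, since otherwise it does not control constants. The gradient term in \eqref{eq:spectral} must have coefficient $1$; with the printed coefficient $\frac12$, the inequality fails for the normal derivative of $A^K$, cut off near $\Gamma_t$.
\end{Remark}

\subsection{Main difficulties and key ideas}
The linearization of \eqref{eq:AC} about a one-dimensional transition profile has a large kernel. This kernel is generated by translations and by the rotations $A\mapsto e^XAe^Y$ with $X,Y$ skew-symmetric. We apply these transformations themselves instead of adding their generators to the approximate solution. Since they commute with $f$, the singular term $\ve^{-2}f(A)$ then produces no error.

\subsubsection{Construction of approximate solutions}
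In \cite{FLWZ} the inner equations are solved at every point of a neighbourhood of the interface. There $(A_+,A_-)$ need not be a minimal pair, which leads to quasi-minimal connecting orbits and to three sequences of auxiliary functions. We solve inner equations only on the interface, because a layer term which vanishes there is already of higher order (Lemma \ref{lem:gain}). One order is gained by a translation, a rotation and two additive corrections. The same step works at every order, including the first.

\subsubsection{Spectral lower bound estimate}
Up to $O(\ve^2)$, every approximate solution is a translated and rotated copy of the basic profile (Lemma \ref{lem:normal}). In the rotated frame the potential has no term of order $\ve^{-1}$. Thus the cubic null cancellation of \cite{FLWZ} and the associated product estimates are not needed. The one remaining cross term is bounded by integration by parts (Lemma \ref{lem:1d}), without a spectral gap or endpoint estimates.

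\subsubsection{Relation to earlier arguments}
The overall scheme, and the reduction of the spectral bound to normal lines, are those of \cite{dMS,Chen}. From \cite{FLWZ} we take the decomposition \eqref{eq:V}, the resulting scalar operators with their factorization, and the observation that $A_-$ and $A_+(I-2N)$ agree to first order on the interface. These facts are proved again below. Improving an approximation by means of its leading parts is standard in singular analysis; see \cite{Gr}. The identity \eqref{eq:wedge} is the wedge product device of Chen and Shatah \cite{YChen,Sh}, used for this equation in \cite{FLWZ,W1}. The localization identity \eqref{eq:IMS} is the IMS formula \cite{CFKS}. The only results used without proof are textbook facts on parabolic and elliptic equations and Sobolev spaces.

\subsection{Notations}
\begin{itemize}
\item $A:B=\operatorname{tr}(A^\T B)$, $|A|^2=A:A$, and $\skw A=\frac12(A-A^\T)$. The space of skew-symmetric matrices is $\BA_n$. The $L^2$ norm is $\|\cdot\|$. Repeated indices are summed.
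\item $Q=\Omega\times[0,T]$, $Q_\pm=\{(x,t):x\in\Omega_t^\pm\}$, $\Gamma=\{(x,t):x\in\Gamma_t\}$, and $\cD=\pa_t-\Delta$. We extend $A_\pm$ arbitrarily to smooth maps $Q\to\BM_n$.
\item We fix a small $\delta\in(0,\frac12)$ and $d\in C^\infty(Q)$ with $\pm d>0$ in $Q_\pm$. Within distance $2\delta$ of $\Gamma_t$, $d$ is the signed distance; elsewhere $|d|>2\delta$. A function $h\in C^\infty(\Gamma)$ is always extended smoothly to $Q$ so that $h(y+r\nu,t)=h(y,t)$ for $|r|\le2\delta$.
\item $O(\cdot)$ denotes a bound which is uniform in $(x,t)$ and small $\ve$. We write $\Oloc(\ve^j)$ for a term which is $O(\ve^j)$, with all its $(x,t)$-derivatives, on compact subsets of $Q_+\cup Q_-$.
\item $\CG$ is the group of isometries $B\mapsto U_1BU_2$ of $\BM_n$, where $U_1,U_2\in O(n)$. Its Lie algebra $\fg$ consists of the skew-adjoint operators $B\mapsto XB+BY$ with $X,Y\in\BA_n$.
\end{itemize}
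Equation \eqref{eq:heat} implies that $A_\pm^\T\cD A_\pm$ is symmetric in $Q_\pm$, and \eqref{eq:mcf} says that $\cD d=0$ on $\Gamma$. We also use
\begin{gather}
f(gA)=gf(A),\qquad \CH_{gA}\,gB=g\,\CH_AB\qquad(g\in\CG),\label{eq:equiv}\\
\CH_A(AB)=A(B+B^\T)\qquad(A\in O(n)).\label{eq:well}
\end{gather}

\section{Two-scale families and the first approximation}

\subsection{Outer and inner parts}
Let $s(z)=(1+e^{-\sqrt2z})^{-1}$, so that
\[
s'=\sqrt2\,s(1-s),\qquad s''=2s(1-s)(1-2s).
\]
A smooth function of $z\in\BR$ and of some compact parameters is \emph{rapidly decreasing} if it and all its derivatives are $O(|z|^{-j})$ for every $j$. Let $\CA$ be the class of families, with values in a finite-dimensional space, of the form
\begin{equation}\label{eq:class}
u(x,t)=U\big(x,t,d(x,t)/\ve,\ve\big),\qquad U=s(z)U_+(x,t,\ve)+(1-s(z))U_-(x,t,\ve)+U_0(x,t,z,\ve).
\end{equation}
Here $U_\pm$ and $U_0$ are smooth for $(x,t,z,\ve)\in Q\times\BR\times[0,1]$, and $U_0$ is rapidly decreasing. In $Q_\pm$ we have $u=U_\pm+\Oloc(\ve^j)$ for all $j$. Hence $u$ has there an expansion in powers of $\ve$ with coefficients in $C^\infty(\overline{Q_\pm})$.

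The \emph{leading parts} of $u$ are its two outer parts and its inner part:
\begin{align*}
[u]_\pm(x,t)&=\lim_{\ve\to0}u(x,t)=U_\pm(x,t,0),&&(x,t)\in Q_\pm,\\
[u]_\Gamma(y,t,z)&=\lim_{\ve\to0}u(y+\ve z\nu,t)=U(y,t,z,0),&&(y,t)\in\Gamma,\ z\in\BR.
\end{align*}
As $z\to\pm\infty$, the inner part tends to the trace of $[u]_\pm$ on $\Gamma$. Let $\CA_0=\{u\in\CA:[u]_\pm=0\}$. For $u\in\CA_0$ the inner part is rapidly decreasing.

Products and smooth functions of elements of $\CA$ belong to $\CA$, and these operations commute with taking leading parts. If $u\in\CA$ and $\pa$ is $\pa_t$ or $\pa_i$, then
\begin{equation}\label{eq:deriv}
\ve\pa u\in\CA_0,\qquad[\ve\pa u]_\Gamma=(\pa d)\,\pa_z[u]_\Gamma .
\end{equation}

\begin{Lemma}\label{lem:gain}
If all leading parts of $u\in\CA$ vanish, then $u\in\ve\CA$. Consequently, for integers $i<j$, an element of $\ve^i\CA$ which is $O(\ve^j)$ belongs to $\ve^j\CA$.
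\end{Lemma}

\begin{proof}
The difference $U-U|_{\ve=0}$ contributes an element of $\ve\CA$, so we may assume that $U$ does not depend on $\ve$. Then $U_\pm=0$ in $Q_\pm$. Take a smooth $\chi$ with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. Multiplying the terms containing $U_\pm$ in \eqref{eq:class} by $\chi(\pm z)$ does not change $u$, and makes $U$ rapidly decreasing. Since $U=[u]_\Gamma=0$ on $\Gamma\times\BR$, we can write $U=d\,\widetilde U$ with $\widetilde U$ smooth and rapidly decreasing. Thus $u=\ve\,(z\widetilde U)|_{z=d/\ve}\in\ve\CA$. The second assertion follows by iteration.
\end{proof}

\subsection{The first approximation}
On $\Gamma$ put $J=I-2N$ and $P(z)=I-2s(z)N$. Then
\begin{equation}\label{eq:P}
f(P)=-4s(1-s)(1-2s)N=-2s''N .
\end{equation}

\begin{Definition}\label{def:approx}
A family $A\in\CA$ is an \emph{approximate solution of order} $k\ge1$ if $\FR(A)=O(\ve^{k-1})$, if $[A]_\pm=A_\pm$, and if for some $\tau\in C^\infty(\Gamma)$ its inner part is
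\begin{equation}\label{eq:Theta}
\Theta(z)=A_-P(z+\tau)=s(z+\tau)A_++(1-s(z+\tau))A_- .
\end{equation}
In this case we write $F_k(A)=\ve^{1-k}\FR(A)$. By Lemma \ref{lem:gain}, $F_k(A)\in\CA$.
\end{Definition}

The families of \cite[Section 6.4]{FLWZ} are of this type, with $\tau$ equal to the function $d_1$ of that paper.

The matrix $W=A_-^\T\pa_\nu A_-$ on $\Gamma$ is skew-symmetric. By \eqref{eq:pair} and \eqref{eq:neumann}, so is $JW=A_+^\T\pa_\nu A_+$. Therefore $NW=\frac12(W-JW)$ is skew-symmetric of rank at most one, which forces
\begin{equation}\label{eq:W}
NW=WN=0 .
\end{equation}

\begin{Lemma}\label{lem:first}
The family
\[
A^*=s(d/\ve)A_++(1-s(d/\ve))A_-
\]
is an approximate solution of order $1$. For each $(y,t)\in\Gamma$ there is a $C^1$ curve $\Phi:[-2\delta,2\delta]\to O(n)$ such that
\begin{equation}\label{eq:first}
A^*(y+r\nu,t)=\Phi(r)P(r/\ve)+O(\ve^2),\qquad\Phi^\T\Phi'=W+O(|r|),
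\end{equation}
where $P$ and $W$ are taken at $(y,t)$.
\end{Lemma}

\begin{proof}
Write $A_\pm(r)=A_\pm(y+r\nu,t)$. Set $\Phi(r)=A_-(r)$ for $r\le0$ and $\Phi(r)=A_+(r)J$ for $r\ge0$. The two definitions agree at $r=0$. So do their derivatives, because $A_+'(0)J=A_-(0)WJ=A_-(0)W$ by \eqref{eq:W}. Thus $\Phi'$ is Lipschitz and $\Phi^\T\Phi'=W+O(|r|)$. With $r_\pm=\max(\pm r,0)$, Taylor's formula gives
\[
A_-(r)=\Phi(r)+O(r_+^2),\qquad A_+(r)=\Phi(r)J+O(r_-^2).
\]
Both $s(r/\ve)r_-^2$ and $(1-s(r/\ve))r_+^2$ are $O(\ve^2)$, so \eqref{eq:first} follows.

We also obtain $A_+-A_-=-2\Phi N+O(r^2)$. By \eqref{eq:equiv} and \eqref{eq:P}, with $s',s''$ evaluated at $r/\ve$,
\[
f(A^*)=-2s''\Phi N+O(\ve^2)=s''(A_+-A_-)+O(\ve^2).
\]
On the other hand, for $|d|\le2\delta$,
\[
\cD A^*=-\ve^{-2}s''(A_+-A_-)+\ve^{-1}s'\big\{(\cD d)(A_+-A_-)-2\nabla d\cdot\nabla(A_+-A_-)\big\}+O(1).
\]
The expression in braces vanishes on $\Gamma$ by \eqref{eq:mcf} and \eqref{eq:neumann}, and $\ve^{-1}|r|s'(r/\ve)$ is bounded. Hence $\FR(A^*)=O(1)$ for $|d|\le2\delta$. For $\pm d\ge2\delta$ the same bound holds, because $A^*-A_\pm$ and its derivatives are exponentially small. The leading parts of $A^*$ are as required, with $\tau=0$.
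\end{proof}

\section{Diagonalization of the linearized operator}

Let $A$ be an approximate solution with inner part $\Theta$, and let $\CL=-\pa_z^2+\CH_\Theta$. For $B\in\CA$ and $j\ge1$, it follows from \eqref{eq:deriv} that
\begin{equation}\label{eq:lin}
\FR(A+\ve^jB)-\FR(A)=\ve^{j-2}E,\qquad E\in\CA,\quad[E]_\pm=\CH_{A_\pm}[B]_\pm,\quad[E]_\Gamma=\CL[B]_\Gamma .
\end{equation}
Following \cite{FLWZ}, we split $\BM_n$ into five orthogonal subspaces, which depend smoothly on $N$:
\begin{equation}\label{eq:V}
\BV_1=\BR N,\qquad\BV_2\oplus\BV_3=\{B:B=NB+BN\},\qquad\BV_4\oplus\BV_5=\{B:NB=BN=0\}.
\end{equation}
Here $\BV_2,\BV_5$ consist of symmetric matrices and $\BV_3,\BV_4$ of skew-symmetric ones. Since $P^2=I-4s(1-s)N$, the operator $\CH_PB=P^2B+BP^2+PB^\T P-B$ acts on $\BV_i$ as multiplication by $\kappa_i$, where
\[
\kappa_1=2-12s(1-s),\quad\kappa_2=2(1-s)(1-2s),\quad\kappa_3=2s(2s-1),\quad\kappa_4=0,\quad\kappa_5=2 .
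\]
For $i\le4$ we have
\begin{equation}\label{eq:phi}
\kappa_i=\phi_i''/\phi_i,\qquad(\phi_1,\phi_2,\phi_3,\phi_4)=(s',\,s,\,1-s,\,1).
\end{equation}
The matrices $\Theta'\Theta^\T$ and $\Theta^\T\Theta'$ are symmetric, so that
\begin{equation}\label{eq:perp}
\Theta':\eta\Theta=0\qquad\text{for all }\eta\in\fg\text{ and all }z.
\end{equation}

\begin{Lemma}\label{lem:ode}
{\rm(i)} At each point of $\Gamma$, every bounded solution of $\CL w=0$ lies in $\BR\Theta'+\fg\Theta$.

{\rm(ii)} Let $F:\Gamma\times\BR\to\BM_n$ be rapidly decreasing and, at each point of $\Gamma$, orthogonal to $\BR\Theta'+\fg\Theta$ with respect to $\ud z$. Then there is $B\in\CA$ with $\CL[B]_\Gamma=F$ and $\CH_{A_\pm}[B]_\pm=0$.
\end{Lemma}

\begin{proof}
Multiplication by $A_-^\T$ and translation in $z$ turn $\Theta$ into $P$, and $\CL$ into the scalar operators $-\pa_z^2+\kappa_i$ on $\BV_i$. At each end of $\BR$, each $\phi_i$ either tends exponentially to $1$ or is comparable to $e^{-\sqrt2|z|}$.

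(i) The second solution $\phi_i\int_0^z\phi_i^{-2}$ is unbounded, and $-\pa_z^2+2$ has no bounded kernel. So the bounded kernel is $\bigoplus_{i\le4}\phi_i\BV_i$. Now $P'=-2s'N$, and $ZP=Z$ for $Z\in\BV_4$. For $Z\in\BV_3$,
\[
ZP+PZ=2(1-s)Z,\qquad ZP-PZ=2s(NZ-ZN),
\]
and $Z\mapsto NZ-ZN$ maps $\BV_3$ onto $\BV_2$. Hence the bounded kernel lies in $\BR P'+\fg P$.

(ii) The $\BV_5$ component of $\CL w=F$ is solved by convolution with $e^{-\sqrt2|z|}/(2\sqrt2)$. Let $i\le4$, let $\phi=\phi_i$, and let $F^i$ be the $\BV_i$ component of $F$. By (i), $\int_\BR\phi F^i\ud z=0$. Therefore
\[
\psi(z)=\frac1{\phi(z)}\int_z^\infty\phi F^i=-\frac1{\phi(z)}\int_{-\infty}^z\phi F^i
\]
is rapidly decreasing, and $w^i=\phi\int_0^z\psi/\phi$ solves $(-\pa_z^2+\kappa_i)w^i=F^i$. At an end where $\phi\to1$, the function $w^i$ tends rapidly to a limit. At an end where $\phi\to0$, it is bounded by $Ce^{-\sqrt2|\cdot|}*|\psi|$ and tends rapidly to zero. Derivatives in $z$ are controlled through $\pa_zw^i=(\phi'/\phi)w^i+\psi$, and derivatives along $\Gamma$ commute with these formulas.

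Returning to $\Theta$, we have a solution $w=sw_++(1-s)w_-+w_0$ with $w_\pm\in C^\infty(\Gamma)$ and $w_0$ rapidly decreasing. Letting $z\to\pm\infty$ gives $\CH_{A_\pm}w_\pm=0$. By \eqref{eq:well}, $w_\pm=A_\pm Z_\pm$ with $Z_\pm\in\BA_n$. Extend $Z_\pm$ to smooth maps $Q\to\BA_n$, and $w_0$ to a rapidly decreasing function on $Q\times\BR$. Then $B=(sA_+Z_++(1-s)A_-Z_-+w_0)|_{z=d/\ve}$ has the stated properties.
\end{proof}

\section{Translations and rotations}

To apply Lemma \ref{lem:ode}(ii) to the residual of an approximate solution $A$ of order $k$, we need $F_k(A)\in\CA_0$ and, on $\Gamma$,
\begin{align}
\int_\BR[F_k(A)]_\Gamma:\Theta'\ud z&=0,\label{eq:O1}\\
\int_\BR[F_k(A)]_\Gamma:\eta\Theta\ud z&=0\qquad\text{for all }\eta\in\fg .\label{eq:O2}
\end{align}
A translation will give \eqref{eq:O1}, and a rotation will give \eqref{eq:O2}.

\subsection{Translations}
For $h\in C^\infty(\Gamma)$ and $k\ge1$, let $\xi=h\nabla d$ and $\varphi(x,t)=(x+\ve^k\xi(x,t),t)$. Near $\Gamma$, this map translates each normal line along itself by $\ve^kh$.

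\begin{Lemma}\label{lem:shift}
Let $A$ be an approximate solution of order $k$. Then so is $A\circ\varphi$, with $\tau$ replaced by $\tau+h$ if $k=1$ and unchanged if $k\ge2$. If $F_k(A)\in\CA_0$, then $F_k(A\circ\varphi)\in\CA_0$, and $h$ can be chosen so that $A\circ\varphi$ satisfies \eqref{eq:O1}.
\end{Lemma}

\begin{proof}
We have $(d\circ\varphi)/\ve=d/\ve+\ve^{k-1}a$, where $a(x,t,\ve)$ is smooth and $a(\cdot,0)=h$ on $\Gamma$. Hence $u\mapsto u\circ\varphi$ preserves $\CA$ and the outer parts. It translates inner parts in $z$ by $\delta_{k1}h$, where $\delta_{k1}$ is the Kronecker symbol. The chain rule gives
\begin{equation}\label{eq:chain}
F_k(A\circ\varphi)=F_k(A)\circ\varphi+(\cD\xi_i)\,(\ve\pa_iA)\circ\varphi-\big(2\pa_i\xi_j+\ve^k\nabla\xi_i\cdot\nabla\xi_j\big)\,(\ve\pa_i\pa_jA)\circ\varphi .
\end{equation}
Differentiating \eqref{eq:class} twice, we can write
\[
\ve\pa_i\pa_jA=\ve^{-1}\pa_id\,\pa_jd\,E+E_{ij},\qquad E,E_{ij}\in\CA_0,\quad[E]_\Gamma=\Theta'',
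\]
where $E=U_{zz}$ is rapidly decreasing in $z=d/\ve$. The only singular term in \eqref{eq:chain} is thus a multiple of $\ve^{-1}\pa_i\xi_j\,(\pa_id\,\pa_jd\,E)\circ\varphi$. It vanishes for $|d|\le\delta$ and small $\ve$, because there $(\nabla d)\circ\varphi=\nabla d$ and $\nabla d\cdot\nabla\xi=0$. Elsewhere it is $O(\ve)$ by the decay of $E$. By Lemma \ref{lem:gain} it lies in $\ve\CA$.

It follows that $F_k(A\circ\varphi)-F_k(A)\circ\varphi\in\CA_0$, which proves all assertions except the last. Up to the translation in $z$, which also acts on $\Theta$, the inner part of \eqref{eq:chain} is
\[
[F_k(A)]_\Gamma+(\nu\cdot\cD\xi)\,\Theta'-2\pa_i\xi_j\,[E_{ij}]_\Gamma-\delta_{k1}|\nabla h|^2\Theta'' .
\]
The quadratic term does not contribute to \eqref{eq:O1}, since $\int\Theta'':\Theta'\ud z=0$. On $\Gamma$ we have $\nu\cdot\cD\xi=\pa_th-\Delta_{\Gamma_t}h+(\nu\cdot\cD\nabla d)h$, where $\pa_th$ is the derivative along the normal motion of $\Gamma_t$. After division by $\int|\Theta'|^2\ud z>0$, condition \eqref{eq:O1} for $A\circ\varphi$ therefore reads
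\[
\pa_th-\Delta_{\Gamma_t}h+c_1\cdot\nabla_{\Gamma_t}h+c_2h=c_3,
\]
with smooth coefficients independent of $h$. This is a linear parabolic equation on a closed manifold. It has a smooth solution on $[0,T]$ with $h(\cdot,0)=0$.
\end{proof}

\subsection{Rotations}\label{subsec:rot}
At a point of $\Gamma$, let
\[
\BT=\{Z=(Z_+,Z_-)\in\BA_n\times\BA_n:Z_+-Z_-\in\BV_3\}.
\]
These are exactly the pairs for which some $\eta\in\fg$ satisfies
\begin{equation}\label{eq:lift}
\eta A_+=A_+Z_+,\qquad\eta A_-=A_-Z_- .
\end{equation}
Indeed, $\BV_3=\{D\in\BA_n:JDJ=-D\}$. If $\eta B=XB+BY$, then $Z_+-Z_-=J\widetilde XJ-\widetilde X\in\BV_3$, where $\widetilde X=A_-^\T XA_-$. Conversely, for $Z\in\BT$, a solution of \eqref{eq:lift} is
\[
\eta_ZB=X_ZB+\tfrac12B(Z_++Z_-),\qquad X_Z=-\tfrac12A_-(Z_+-Z_-)A_-^\T .
\]

Now let $V_\pm\in C^\infty(\overline{Q_\pm};\BA_n)$ satisfy $V=(V_+,V_-)\in\BT$ on $\Gamma$. Extend $V_\pm$ and $X_V$ to smooth maps $Q\to\BA_n$, and define
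\begin{equation}\label{eq:omega}
\omega_\pm B=X_VB+B\big(V_\pm-A_\pm^\T X_VA_\pm\big),\qquad\omega=s(d/\ve)\,\omega_++(1-s(d/\ve))\,\omega_- .
\end{equation}
These maps take values in $\fg$. Moreover $\omega_\pm A_\pm=A_\pm V_\pm$ in $\overline{Q_\pm}$, and $\omega_+=\omega_-=\eta_V$ on $\Gamma$.

\begin{Lemma}\label{lem:rot}
Let $A$ be an approximate solution of order $k$. Then so is $e^{\ve^k\omega}A$, with the same inner part $\Theta$. The difference $F_k(A)-F_k(e^{\ve^k\omega}A)$ lies in $\CA_0$. Its inner part $S$ satisfies $S:\Theta'=0$ and, for $\eta,Z$ as in \eqref{eq:lift},
\begin{equation}\label{eq:flux}
\int_\BR S:\eta\Theta\ud z=\pa_\nu V_+:Z_+-\pa_\nu V_-:Z_--\beta(V,Z).
\end{equation}
Here $\beta$ is a bilinear form on $\BA_n\times\BA_n$ whose coefficients are smooth on $\Gamma$ and depend only on $A_\pm$.
\end{Lemma}

\begin{proof}
Write $\omega_+-\omega_-=\mu\,d$ with $\mu$ smooth, so that $\omega=\omega_-+d\,s(d/\ve)\mu$. Then $\pa_t\omega,\nabla\omega\in\CA$, and
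\[
\gamma:=\nu\cdot[\nabla\omega]_\Gamma=\pa_\nu\omega_-+(zs)'\mu\in\fg,\qquad\gamma(\pm\infty)=\pa_\nu\omega_\pm .
\]
Let $g=e^{\ve^k\omega}$. The first derivatives of $\ve^{-k}g$ belong to $\CA$ and have the same leading parts as those of $\omega$. By \eqref{eq:equiv},
\[
F_k(gA)=gF_k(A)+\ve\cD(\ve^{-k}g)\,A-2\pa_i(\ve^{-k}g)\,(\ve\pa_iA).
\]
By \eqref{eq:deriv}, the last two terms lie in $\CA_0$, and $S=\gamma'\Theta+2\gamma\Theta'$. We get $S:\Theta'=0$ from \eqref{eq:perp} and the skew-adjointness of $\gamma$. Applying \eqref{eq:perp} to $\eta\gamma-\gamma\eta\in\fg$ gives $\gamma\Theta':\eta\Theta=\gamma\Theta:\eta\Theta'$. Hence $S:\eta\Theta=(\gamma\Theta:\eta\Theta)'$, and
\[
\int_\BR S:\eta\Theta\ud z=(\pa_\nu\omega_+)A_+:A_+Z_+-(\pa_\nu\omega_-)A_-:A_-Z_- .
\]
Finally, differentiating $\omega_\pm A_\pm=A_\pm V_\pm$ gives
\[
(\pa_\nu\omega_\pm)A_\pm=A_\pm\pa_\nu V_\pm+(\pa_\nu A_\pm)V_\pm-\eta_V\pa_\nu A_\pm\qquad\text{on }\Gamma.
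\]
The last two terms are linear in $V$, and they define $\beta$.
\end{proof}

\section{Construction of approximate solutions}

Since $A^\T f(A)$ is symmetric, the quantity
\begin{equation}\label{eq:wedge}
\CN(A):=\skw\big(A^\T\FR(A)\big)=\skw\big(A^\T\cD A\big)
\end{equation}
contains no negative power of $\ve$.

\begin{proof}[Proof of Theorem \ref{thm:1}]
We prove by induction on $k\ge1$ that
\begin{equation}\label{eq:induction}
\text{there is an approximate solution $A$ of order $k$ with }\CN(A)=\Oloc(\ve^k).
\end{equation}
For $k=K$ this gives the theorem; the bounds on derivatives follow from $F_K(A)\in\CA$ and \eqref{eq:deriv}. For $k=1$ we take $A^*$, using Lemma \ref{lem:first} and the symmetry of $A_\pm^\T\cD A_\pm$. Suppose that $A$ satisfies \eqref{eq:induction}. We modify it four times, and call the result $A$ each time.

\smallskip
\emph{Step 1: outer correction.} By \eqref{eq:induction}, $A_\pm^\T[F_k(A)]_\pm$ is symmetric. So $\CH_{A_\pm}[F_k(A)]_\pm=2[F_k(A)]_\pm$ by \eqref{eq:well}. Replace $A$ by $A-\frac12\ve^{k+1}F_k(A)$. By \eqref{eq:lin}, the new family has order $k$ and satisfies $F_k(A)\in\CA_0$.

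\smallskip
\emph{Step 2: translation.} By Lemma \ref{lem:shift}, we can arrange in addition that \eqref{eq:O1} holds.

\smallskip
\emph{Step 3: rotation.} Since $F_k(A)\in\CA_0$, we have $\CN(A)=-\ve^kG_\pm+\Oloc(\ve^{k+1})$ in $Q_\pm$, for some $G_\pm\in C^\infty(\overline{Q_\pm};\BA_n)$. For $V$ and $\omega$ as in \eqref{eq:omega}, we have $e^{\ve^k\omega}A=A+\ve^kA_\pm V_\pm+\Oloc(\ve^{k+1})$. The second expression in \eqref{eq:wedge} then gives
\[
\CN(e^{\ve^k\omega}A)=\ve^k\big(\cD V_\pm+b_\pm V_\pm-G_\pm\big)+\Oloc(\ve^{k+1}),
\]
where $b_\pm$ is the first order linear operator
\[
b_\pm V=\skw\big(A_\pm^\T(\cD A_\pm)V+V^\T A_\pm^\T\cD A_\pm-2A_\pm^\T\pa_iA_\pm\pa_iV\big).
\]
Define a linear form on $\BA_n\times\BA_n$ by
\[
\ell(Z)=\int_\BR[F_k(A)]_\Gamma:\big(s(z+\tau)A_+Z_++(1-s(z+\tau))A_-Z_-\big)\ud z .
\]
Under \eqref{eq:lift}, this is the integral in \eqref{eq:O2}. We choose $V_\pm$ to be a smooth solution of the linear problem
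\begin{equation}\label{eq:trans}
\left\{
\begin{aligned}
&\cD V_\pm+b_\pm V_\pm=G_\pm&&\text{in }Q_\pm,\\
&(V_+,V_-)\in\BT&&\text{on }\Gamma,\\
&\pa_\nu V_+:Z_+-\pa_\nu V_-:Z_-=\beta(V,Z)+\ell(Z)\quad\text{for all }Z\in\BT&&\text{on }\Gamma.
\end{aligned}\right.
\end{equation}
This is a heat equation with variational boundary conditions, and Lemma \ref{lem:trans} provides a solution. Replace $A$ by $e^{\ve^k\omega}A$. By Lemma \ref{lem:rot}, we still have $F_k(A)\in\CA_0$ and \eqref{eq:O1}. Now \eqref{eq:O2} holds as well, and $\CN(A)=\Oloc(\ve^{k+1})$.

\smallskip
\emph{Step 4: inner correction.} Lemma \ref{lem:ode}(ii) gives $B\in\CA$ with $\CL[B]_\Gamma=[F_k(A)]_\Gamma$ and $\CH_{A_\pm}[B]_\pm=0$. By \eqref{eq:lin}, all leading parts of $F_k(A-\ve^{k+1}B)$ vanish. By Lemma \ref{lem:gain}, $A-\ve^{k+1}B$ is an approximate solution of order $k+1$. By \eqref{eq:wedge}, this last correction changes $\CN(A)$ only by $\Oloc(\ve^{k+1})$. This proves \eqref{eq:induction} for $k+1$.
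\end{proof}

\section{Spectral lower bound estimate for the linearized operator}

In this section $A$ is any approximate solution of order $1$. Note that an approximate solution of order $K\ge1$ is also one of order $1$.

\subsection{A normal form}

\begin{Lemma}\label{lem:normal}
For small $\ve$, we have $\dist(A,O(n))=O(\ve^2)$ on $\{|d|\ge\delta/2\}$. Moreover, for each $(y,t)\in\Gamma$ there are a number $a=O(\ve)$ and a $C^1$ curve $g:[-\delta,\delta]\to\CG$ such that
\begin{equation}\label{eq:normal}
A(y+r\nu,t)=g(r)P\Big(\frac{r+a}\ve\Big)+O(\ve^2),\qquad|g^{-1}g'B-WB|\le C(|r|+\ve)|B|\quad(B\in\BM_n).
\end{equation}
\end{Lemma}

\begin{proof}
Let $\widetilde A(x,t)=A^*(x+\ve\tau\nabla d,t)$. By Lemma \ref{lem:shift}, this is an approximate solution of order $1$ with the same leading parts as $A$. Hence $A=\widetilde A+\ve B$ with $B\in\CA$. Both residuals are bounded, so \eqref{eq:lin} with $j=1$ gives $\CH_{A_\pm}[B]_\pm=0$ and $\CL[B]_\Gamma=0$. By \eqref{eq:well} and Lemma \ref{lem:ode}(i),
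\[
[B]_\pm=A_\pm V_\pm,\qquad[B]_\Gamma=h\Theta'+\eta\Theta,
\]
where $V_\pm\in C^\infty(\overline{Q_\pm};\BA_n)$, and $h\in\BR$, $\eta\in\fg$ at each point of $\Gamma$. By \eqref{eq:perp}, $h=[B]_\Gamma:\Theta'/|\Theta'|^2$ is smooth. Letting $z\to\pm\infty$ gives $\eta A_\pm=A_\pm V_\pm$ on $\Gamma$. Thus $V\in\BT$, and $\eta\Theta=\eta_V\Theta$ by \eqref{eq:Theta}.

Define $\omega$ by \eqref{eq:omega}. Then $B$ and $\ve h\nabla d\cdot\nabla\widetilde A+\omega\widetilde A$ have the same leading parts, so they differ by $O(\ve)$. Since $\nabla^j\widetilde A=O(\ve^{-j})$, Taylor's formula yields
\[
A(x,t)=e^{\ve\omega(x,t)}\widetilde A(x+\ve^2h\nabla d,t)+O(\ve^2).
\]
This gives the first assertion, because $A^*$ is exponentially close to $O(n)$ away from $\Gamma$. On a normal segment it reads
\[
A(y+r\nu,t)=e^{\ve\omega}A^*(y+(r+a)\nu,t)+O(\ve^2),\qquad a=\ve\tau+\ve^2h.
\]
Put $g(r)B=e^{\ve\omega(y+r\nu,t)}\big(\Phi(r+a)B\big)$. As $\nabla\omega$ is bounded, \eqref{eq:normal} follows from \eqref{eq:first}.
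\end{proof}

\subsection{Inequalities on an interval}
If $\chi_1^2+\chi_2^2=1$, then in any dimension
\begin{equation}\label{eq:IMS}
|\nabla(\chi_1B)|^2+|\nabla(\chi_2B)|^2=|\nabla B|^2+\big(|\nabla\chi_1|^2+|\nabla\chi_2|^2\big)|B|^2 .
\end{equation}
Fix a point of $\Gamma$, so that $N$ and $W$ are constant matrices. For $B\in H_0^1((-1,1);\BM_n)$ let
\[
\CQ(B)=\int_{-1}^1\big(|B'|^2+\ve^{-2}\CH_{P(r/\ve)}B:B\big)\ud r .
\]

\begin{Lemma}\label{lem:1d}
We have $\CQ(B)\ge0$ and, uniformly on $\Gamma$ and in $0<\ve\le1$,
\begin{align}
\big\|(|r|+\ve)B'\big\|^2&\le C\big(\CQ(B)+\|B\|^2\big),\label{eq:weighted}\\
\Big|\int_{-1}^1B':WB\ud r\Big|&\le C\,\CQ(B)^{1/2}\|B\| .\label{eq:cross}
\end{align}
\end{Lemma}

\begin{proof}
Let $B_i$ be the $\BV_i$ component of $B$. By \eqref{eq:phi} and integration by parts,
\begin{equation}\label{eq:squares}
\CQ(B)=\sum_{i=1}^4\Big\|B_i'-\frac1\ve\frac{\phi_i'}{\phi_i}\Big(\frac r\ve\Big)B_i\Big\|^2+\|B_5'\|^2+\frac2{\ve^2}\|B_5\|^2\ge0 .
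\end{equation}

For \eqref{eq:weighted}, take $\chi_1=\frac12(r^2+\ve^2)^{1/2}$ and $\chi_2=(1-\chi_1^2)^{1/2}$. Their derivatives are uniformly bounded. Since $\CQ(\chi_2B)\ge0$, \eqref{eq:IMS} gives $\CQ(\chi_1B)\le\CQ(B)+C\|B\|^2$. As $\kappa_i\ge-Ce^{-|z|}$, we have $\ve^{-2}\chi_1^2\CH_{P(r/\ve)}\ge-C$. Hence $\|(\chi_1B)'\|^2\le\CQ(B)+C\|B\|^2$, and \eqref{eq:weighted} follows.

We turn to \eqref{eq:cross}, and write $I_1\approx I_2$ if $|I_1-I_2|\le C\CQ(B)^{1/2}\|B\|$. By \eqref{eq:W}, left multiplication by $W$ annihilates $\BV_1$ and preserves $\BV_2\oplus\BV_3$ and $\BV_4\oplus\BV_5$. The contribution of $\BV_4\oplus\BV_5$ is $\approx0$, because \eqref{eq:squares} controls $B_4'$ and $B_5'$.

Put $u=B_2$, $v=B_3$, $w=u:Wv=-v:Wu$, $\lambda=\sqrt2/\ve$ and $s=s(r/\ve)$. By \eqref{eq:squares},
\[
u'=\lambda(1-s)u+p,\qquad v'=-\lambda sv+q,\qquad\|p\|^2+\|q\|^2\le\CQ(B).
\]
Since $u:Wu=v:Wv=0$, it follows that
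\[
\int B':WB\approx\int(u+v)':W(u+v)\approx\lambda\int w .
\]
The derivatives of $|u|^2$, $|v|^2$ and $(1-2s)w$ have integral zero. Using $\pa_rs=\lambda s(1-s)$, we obtain respectively
\[
\lambda\int(1-s)|u|^2\approx0,\qquad\lambda\int s|v|^2\approx0,\qquad\lambda\int\big(1-6s(1-s)\big)w\approx0 .
\]
Now $s(1-s)|w|\le C\big((1-s)|u|^2+s|v|^2\big)$. So the first two relations give $\lambda\int s(1-s)w\approx0$, and the third gives $\lambda\int w\approx0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}
Since $A$ is bounded, we may assume that $\ve$ is small. Apply \eqref{eq:IMS} with fixed cut-off functions of $d$. It then suffices to treat $B$ supported in $\{|d|>\delta/2\}$ and $B$ supported in $\{|d|<\delta\}$. In the first case $\CH_A\ge-C\ve^2$ on the support of $B$, by Lemma \ref{lem:normal} and \eqref{eq:well}, and \eqref{eq:spectral} follows.

In the second case write $x=y+r\nu$ and $\ud x=j(y,r,t)\ud r\ud y$, where $j$ is smooth and positive. For fixed $(y,t)$, take $g$ and $a$ from Lemma \ref{lem:normal}, and define $\widetilde B\in H_0^1(-1,1)$ by
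\[
j^{1/2}B(y+r\nu)=g(r)\widetilde B(r+a).
\]
An integration by parts gives
\[
\int|\pa_rB|^2j\ud r\ge\int|\pa_r(j^{1/2}B)|^2\ud r-C\|\widetilde B\|^2 .
\]
Since $g$ is an isometry, $|\pa_r(j^{1/2}B)|^2\ge|\widetilde B'|^2+2\widetilde B':g^{-1}g'\widetilde B$. Using $|\nabla B|\ge|\pa_rB|$, \eqref{eq:equiv}, \eqref{eq:normal} and $a=O(\ve)$, and then Lemma \ref{lem:1d}, we find
\begin{align*}
\int\big(|\nabla B|^2+\ve^{-2}\CH_AB:B\big)j\ud r
&\ge\CQ(\widetilde B)+2\int\widetilde B':W\widetilde B\ud r-C\big\|(|r|+\ve)\widetilde B'\big\|\|\widetilde B\|-C\|\widetilde B\|^2\\
&\ge\CQ(\widetilde B)-C\CQ(\widetilde B)^{1/2}\|\widetilde B\|-C\|\widetilde B\|^2\\
&\ge-C\|\widetilde B\|^2=-C\int|B|^2j\ud r .
\end{align*}
Integration over $y\in\Gamma_t$ gives \eqref{eq:spectral}.\qed

\section{Uniform error estimates}

\begin{proof}[Proof of Theorem \ref{thm:3}]
This is the usual energy argument. Let $M=[\frac m2]+1$, so that $H^M\subset L^\infty$ and $L\ge3M+3$. The solution $A^\ve$ is continuous in $H^M$, is smooth for $t>0$, and exists as long as its $H^M$ norm stays bounded. The difference $\Psi=A^\ve-A^K$ satisfies
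\[
\cD\Psi=-\ve^{-2}G-\FR(A^K),\qquad G=f(A^K+\Psi)-f(A^K).
\]
Moreover $|\nabla^iA^K|\le C\ve^{-i}$ and $|\nabla^i\FR(A^K)|\le C\ve^{L-i}$. At $t=0$ we have $\|\Psi\|_{L^\infty}\le C\ve^{L-3M}\le C\ve^3$.

Consider an interval $[0,T']\subset[0,T]$ on which $\|\Psi\|_{L^\infty}\le\ve^2$. We claim that on this interval
\begin{equation}\label{eq:Hi}
\|\Psi\|_{H^i}\le C\ve^{L-3i},\qquad0\le i\le M,
\end{equation}
with $C$ independent of $\ve$ and $T'$. Since $|G-\CH_{A^K}\Psi|\le C\ve^2|\Psi|$, Theorem \ref{thm:2} gives
\[
\frac{\mathrm d}{\mathrm dt}\|\Psi\|^2\le C\|\Psi\|^2+C\ve^{2L}.
\]
Gronwall's inequality proves the case $i=0$. Let $i\ge1$, and assume \eqref{eq:Hi} for smaller indices. The function $G$ is a polynomial in $A^K$ and $\Psi$, and each of its terms contains $\Psi$. The Leibniz rule and the inequality $\|uv\|_{H^l}\le C(\|u\|_{L^\infty}\|v\|_{H^l}+\|v\|_{L^\infty}\|u\|_{H^l})$ give
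\[
\|\nabla^{i-1}G\|\le C\sum_{l=0}^{i-1}\ve^{l-(i-1)}\|\Psi\|_{H^l}\le C\ve^{L-3i+3}.
\]
The energy estimate for the heat equation then yields
\[
\frac{\mathrm d}{\mathrm dt}\|\nabla^i\Psi\|^2\le C\|\nabla^{i-1}\cD\Psi\|^2\le C\ve^{2(L-3i+1)} .
\]
Together with the assumption on the initial data, this proves \eqref{eq:Hi}.

In particular $\|\Psi\|_{L^\infty}\le C\ve^3\le\frac12\ve^2$ on $[0,T']$ if $\ve$ is small. By continuity we can take $T'=T$, and \eqref{eq:Hi} is the assertion of the theorem.
\end{proof}

\appendix
\section{Solvability of the linear transmission problem}

\begin{Lemma}\label{lem:trans}
Let $b_\pm$ be first order linear operators in $x$ acting on $\BA_n$-valued maps. Assume that their coefficients and $G_\pm$ are smooth on $\overline{Q_\pm}$, and that $\beta$ and $\ell$ are smooth on $\Gamma$. Then \eqref{eq:trans} has a solution $V_\pm\in C^\infty(\overline{Q_\pm};\BA_n)$.
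\end{Lemma}

No initial value is prescribed, which allows us to avoid compatibility conditions. We use two standard results.

\begin{itemize}
\item[(a)] \emph{Lions' theorem with regularity in time} \cite[\S\S26--27]{Wl}. Let $\mathcal V\subset H$ be separable Hilbert spaces, with dense and continuous embedding. Let $\mathfrak a(t)$, $t\in[-1,T]$, be a smooth family of bounded bilinear forms on $\mathcal V$ with $\mathfrak a(t;V,V)\ge c\|V\|_{\mathcal V}^2-C\|V\|_H^2$, $c>0$. If $\Lambda\in C^\infty([-1,T];\mathcal V')$ vanishes near $t=-1$, then there is $V\in C^\infty([-1,T];\mathcal V)$ with $(\pa_tV,Z)_H+\mathfrak a(t;V,Z)=\Lambda(Z)$ for all $Z\in\mathcal V$.

\item[(b)] \emph{Local regularity for scalar Neumann and transmission problems} \cite[Chapter 4]{McL}. Let $a$ be a smooth positive definite matrix, and let $j\ge1$. Let $v\in H^1$ and $\dv(a\nabla v)\in H^{j-1}$ on each side of a smooth hypersurface. Assume either that the conormal derivatives are in $H^{j-1/2}$, or that the two traces agree and the jump of the conormal derivative is in $H^{j-1/2}$. Then $v$ is locally in $H^{j+1}$ on each side, up to the hypersurface, with the corresponding estimate.
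\end{itemize}

\begin{proof}[Proof of Lemma \ref{lem:trans}]
\emph{Step 1: a fixed domain and a fixed constraint.} Pull the problem back by a smooth isotopy of $\Omega$ which carries $\Omega_0^\pm$ to $\Omega_t^\pm$. Up to lower order terms, $\Delta$ becomes $\dv(a\nabla\,\cdot)$, where $a$ is a smooth positive definite $m\times m$ matrix. On both sides of $\Gamma_0$, $\pa_\nu$ becomes the same positive multiple of the conormal derivative $\nu\cdot a\nabla$. We absorb this factor into $\beta$ and $\ell$.

Next we use Kato's transport of projections \cite[II.4.2]{Kato}. Extend $(\pa_tN)N-N\pa_tN$ to a smooth map $Y:Q\to\BA_n$, and solve $\pa_tR=YR$ with $R(\cdot,0)=I$. Then $R$ is orthogonal. On $\Gamma_0$ we have $YN-NY=\pa_tN$, so $R^\T NR$ does not depend on $t$. Replacing $V_\pm,Z_\pm$ by $R^\T V_\pm R,R^\T Z_\pm R$ preserves the form of the problem and makes $\BT$ independent of $t$.

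\smallskip
\emph{Step 2: existence.} Extend all coefficients and data smoothly to $t\in[-1,T]$, so that $a$ stays positive definite and $G_\pm,\ell$ vanish near $t=-1$. Let $H=L^2(\Omega;\BA_n)$. Let $\mathcal V$ be the space of pairs $V_\pm\in H^1(\Omega_0^\pm;\BA_n)$ whose traces lie in $\BT$. The weak form of \eqref{eq:trans} is the equation in (a), with
\begin{align*}
\mathfrak a(t;V,Z)&=\sum_\pm\int_{\Omega_0^\pm}\big(a_{il}\,\pa_iV_\pm:\pa_lZ_\pm+b_\pm V_\pm:Z_\pm\big)+\int_{\Gamma_0}\beta(V,Z),\\
\Lambda(Z)&=\sum_\pm\int_{\Omega_0^\pm}G_\pm:Z_\pm-\int_{\Gamma_0}\ell(Z).
\end{align*}
The lower bound on $\mathfrak a$ follows from the trace inequality $\|V_\pm\|_{L^2(\Gamma_0)}^2\le C\|V\|_{\mathcal V}\|V\|_H$. Thus (a) gives a solution $V\in C^\infty([-1,T];\mathcal V)$.

\smallskip
\emph{Step 3: regularity in space.} Near a point of $\Gamma_0$, conjugate by a smooth orthogonal matrix independent of $t$, so that $N=e_n\otimes e_n$. Then $\BT$ is given by $Z_+^{il}=Z_-^{il}$ for $i,l<n$. Regard $\pa_tV$ and the lower order terms as data. Each entry $V^{il}$ with $i<l<n$ then solves a scalar transmission problem, and each $V_\pm^{in}$ solves a scalar Neumann problem.

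Suppose that all time derivatives of $V$ are bounded in $H^j(\Omega_0^\pm)$, as is the case for $j=1$. Then the interior and boundary data of these scalar problems are bounded in $H^{j-1}$ and $H^{j-1/2}$, with all their time derivatives. Apply (b) and interior regularity successively to $V,\pa_tV,\pa_t^2V,\dots$. Terms in which $\pa_t$ falls on $a$ involve only time derivatives of $V$ that have already been treated. Hence all time derivatives of $V$ are bounded in $H^{j+1}(\Omega_0^\pm)$. By induction $V_\pm$ is smooth up to $\Gamma_0$. It remains to restrict to $[0,T]$ and undo Step 1.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABC} N. D. Alikakos, P. W. Bates and X. Chen, \emph{Convergence of the Cahn--Hilliard equation to the Hele-Shaw model}, Arch. Rational Mech. Anal. 128 (1994), 165--205.

\bibitem{BS} L. Bronsard and B. Stoth, \emph{The singular limit of a vector-valued reaction-diffusion process}, Trans. Amer. Math. Soc. 350 (1998), 4931--4953.

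\bibitem{Chen} X. Chen, \emph{Spectrum for the Allen--Cahn, Cahn--Hilliard, and phase-field equations for generic interfaces}, Comm. Partial Differential Equations 19 (1994), 1371--1395.

\bibitem{YChen} Y. Chen, \emph{The weak solutions to the evolution problems of harmonic maps}, Math. Z. 201 (1989), 69--74.

\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, \emph{Schr\"odinger Operators}, Springer, 1987.

\bibitem{dMS} P. de Mottoni and M. Schatzman, \emph{Geometrical evolution of developed interfaces}, Trans. Amer. Math. Soc. 347 (1995), 1533--1589.

\bibitem{DW} H. Dong and W. Wang, \emph{Asymptotic limit of a vector-valued Allen--Cahn equation for phase transition dynamics}, arXiv:2508.18754.

\bibitem{FLWZ} M. Fei, F. Lin, W. Wang and Z. Zhang, \emph{Matrix-valued Allen--Cahn equation and the Keller--Rubinstein--Sternberg problem}, Invent. Math. 233 (2023), 1--80; arXiv:2106.08293.

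\bibitem{FWZZ} M. Fei, W. Wang, P. Zhang and Z. Zhang, \emph{On the isotropic-nematic phase transition for the liquid crystal}, Peking Math. J. 1 (2018), 141--219.

\bibitem{FLS} J. Fischer, T. Laux and T. M. Simon, \emph{Convergence rates of the Allen--Cahn equation to mean curvature flow: a short proof based on relative entropies}, SIAM J. Math. Anal. 52 (2020), 6222--6233.

\bibitem{Gr} D. Grieser, \emph{Scales, blow-up and quasimode constructions}, arXiv:1607.04171.

\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, Springer, 1966.

\bibitem{LPW} F. Lin, X.-B. Pan and C. Wang, \emph{Phase transition for potentials of high-dimensional wells}, Comm. Pure Appl. Math. 65 (2012), 833--888.

\bibitem{Liu} Y. Liu, \emph{Phase transition of parabolic Ginzburg--Landau equation with potentials of high-dimensional wells}, arXiv:2207.12912.

\bibitem{McL} W. McLean, \emph{Strongly Elliptic Systems and Boundary Integral Equations}, Cambridge University Press, 2000.

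\bibitem{RSK1} J. Rubinstein, P. Sternberg and J. B. Keller, \emph{Fast reaction, slow diffusion, and curve shortening}, SIAM J. Appl. Math. 49 (1989), 116--133.

\bibitem{RSK2} J. Rubinstein, P. Sternberg and J. B. Keller, \emph{Reaction-diffusion processes and evolution to harmonic maps}, SIAM J. Appl. Math. 49 (1989), 1722--1733.

\bibitem{Sh} J. Shatah, \emph{Weak solutions and development of singularities of the $SU(2)$ $\sigma$-model}, Comm. Pure Appl. Math. 41 (1988), 459--469.

\bibitem{WWZ} W. Wang, W. Wang and Z. Zhang, \emph{Existence of weak solutions for two-phase matrix-valued harmonic map flows}, arXiv:2506.16278.

\bibitem{W1} X. Wang, \emph{The sharp-interface limit of the matrix-valued Allen--Cahn equation}, arXiv:2602.11485.

\bibitem{W2} X. Wang, \emph{Short-time existence and uniqueness for two-phase harmonic map heat flow with a prescribed moving interface}, arXiv:2610.07736.

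\bibitem{Wl} J. Wloka, \emph{Partial Differential Equations}, Cambridge University Press, 1987.

\end{thebibliography}

\end{document}
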